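\documentclass{amsproc}

\usepackage[initials]{amsrefs}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}

\newcommand{\CU}{\mathcal{U}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ho}{\mathbin{\widehat{\otimes}}}
\newcommand{\inprod}{\mathbin{\lrcorner}}
\newcommand{\T}{\mathsf{Z}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\dd}{\mathbf{d}}
\DeclareMathOperator{\Tot}{Tot}

\title{Gauge fermions and the gluing of gauge conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  Getzler and Pohorence glue local gauge conditions in the
  Batalin--Vilkovisky formalism into a linear form on half-forms, and
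  prove that it is closed. We give a simpler proof, using the fact
  that a commutator with the differential commutes with the
  differential. Applied to a local gauge fermion, this fact reduces a
  moving Lagrangian to a fixed one. Applied to the partition of unity,
  it makes the resulting sum telescope.
\end{abstract}

\maketitle

A gauge theory may have no gauge condition that is valid on the whole
of its space of fields \cites{Gribov,Singer}. Getzler and Pohorence
\cite{GP} showed how to get around this in the Batalin--Vilkovisky
formalism, extending a formula of Becchi, Giusto and Imbimbo
\cite{BGI} for BRS theories. They choose a Lagrangian submanifold in
each set of an open cover, and a $k$-simplex of Lagrangians in each
$(k+1)$-fold intersection. Together with a partition of unity, these
define a linear form $\T$ on the Thom--Whitney complex of
half-forms. Their main theorem \cite{GP}*{Theorem~5.2} is that $\T$
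vanishes on the image of the total differential
$D=\delta+\hbar\Delta$. The purpose of this note is to give a simpler
proof.

The original proof has three parts: a coordinate calculation
establishing the formula of Mikhailov and Schwarz \cite{MS} for
families of Lagrangians, a descent equation for certain symmetrized
operators built from the partition of unity, and a comparison of two
sums by means of Stokes's theorem. \v{S}evera
\cite{Severa}*{Section~4} has recently explained the first part
conceptually. He lifts the family to a single Lagrangian in a larger
odd symplectic manifold, takes its distributional half-density, and
applies the odd Fourier transform; see also
\cite{JPZ}*{Section~2.2.3}. His argument, followed by the other two
parts of \cite{GP}, is the simplest earlier proof known to us.

Our proof uses the identity
\begin{equation*}
  [D,[D,f]]=0
\end{equation*}
twice. First, $f$ is a local generating function $\Psi$ for the
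family of Lagrangians. The operator $\exp(-[D,\Psi]/\hbar)$ produces
both the motion of the Lagrangian and the exponential weight in the
integrand, and it commutes with $D$. The formula for families thus
becomes the usual proof of $\int_L\Delta\rho=0$, on which
\v{S}evera's argument also rests, with one step added. No larger
manifold, Fourier transform or distribution is needed. Second, $f$ is
a member of the partition of unity. We apply Stokes's theorem to one
monomial at a time, and find that a single face of the simplex
survives. Every monomial gives the same telescoping difference, so the
descent equation is not needed and the symmetrization plays no role.

The ingredients have earlier sources. The function $\Psi$ is the gauge
fermion of Batalin and Vilkovisky \cite{BV}, and it is well known that
$[\Delta,\Psi]$ generates a Hamiltonian flow on half-forms
\cite{Khudaverdian}. Mikhailov and Schwarz also move Lagrangians by
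canonical transformations, and the BRS analogue of our exponential
appears in the introduction to \cite{Mikhailov}. The cancellation
obtained by summing over one index of the cover is the one used in
\cite{GP}, and goes back to Weil's proof of the de~Rham theorem (see
\cite{BottTu}). Our contribution is the shorter route through these
ideas.

The argument consists of Lemma~\ref{family} and
Theorem~\ref{main}. The last section is a supplement on the
convergence of the sums, which \cite{GP} takes for granted: we show
that nothing need be assumed beyond the existence of $\T$.

\section*{Convention}

Manifolds are finite-dimensional supermanifolds graded by ghost
number, and embeddings respect the grading. Signs are governed by
total parity, so that de~Rham differentials are odd. Brackets are
supercommutators, derivatives act from the left, and repeated
coordinate indices are summed. We identify a function with the
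operator of multiplication by it. The constant $\hbar$ is nonzero.

\section{Odd symplectic supermanifolds}

This section collects the standard facts that we use. Let $M$ be a
supermanifold with an odd symplectic form $\om$ of ghost number
$-1$. In a Darboux chart $(x^a,\xi_a)$, where $x^a$ has parity $p_a$,
we have
\begin{equation}
  \label{darboux}
  \om = \sum_a (-1)^{p_a}\, d\xi_a\, dx^a = -\,d(dx^a\,\xi_a) ,
\end{equation}
and a half-form is written $f(x,\xi)\,[dx]$. The following three
facts are found in Schwarz \cite{Schwarz} and Khudaverdian
\cite{Khudaverdian}, and are also the starting point of \cite{GP}.
\begin{enumerate}[1)]
\item There is an operator $\Delta$ on the sheaf $\Om^{1/2}$ of
  half-forms, with $\Delta^2=0$, given in every Darboux chart by
  \begin{equation}
    \label{Delta}
    \Delta\bigl(f\,[dx]\bigr) = \sum_a (-1)^{p_a}
    \frac{\p^2f}{\p x^a\p\xi_a}\,[dx] .
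  \end{equation}
\item A half-form restricts to an integral form on any Lagrangian
  submanifold $L$. If the $x^a$ restrict to coordinates on $L$, then
  $f\,[dx]$ restricts to $f|_L$ times their Berezin volume element.
\item Each point of $L$ lies in a Darboux chart in which
  $L=\{\xi=0\}$.
\end{enumerate}

Let $E$ be the Euler vector field of the ghost number. Since
$\mathcal{L}_E\om=-\om$, Cartan's formula shows that the one-form
\begin{equation*}
  \vartheta = -E\inprod\om
\end{equation*}
satisfies $d\vartheta=\om$ (compare \cite{Roytenberg}). It restricts
to zero on a graded Lagrangian submanifold, because $E$ is tangent to
such a submanifold.

\section{Families of Lagrangian submanifolds}

In this section, we derive the formula of Mikhailov and Schwarz, in
the generality of \cite{GP}*{Theorem~4.1}. A \textbf{family} of
Lagrangians is a proper map $\iota:L\times\Delta^k\to M$, with $L$
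oriented, whose restriction to each $L\times t$ is a Lagrangian
embedding. Denote its image by $L(t)$. The one-form
$\eta=\iota^*\vartheta$ vanishes on each $L\times t$, so
\begin{equation}
  \label{eta}
  \eta = dt^i\,\eta_i , \qquad d\eta = \iota^*\om ,
\end{equation}
where $d$ is the full differential of $L\times\Delta^k$.

Let $\Om_k$ be the de~Rham complex of $\Delta^k$, with differential
$\delta$, and let $\Om_c^{1/2}(M)\ho\Om_k$ be the space of compactly
supported half-forms with coefficients in $\Om_k$. These coefficients
are written on the left, and $\int_L$ is linear over them. The
operator $D=\delta+\hbar\Delta$ has square zero, and hence
\begin{equation}
  \label{DD}
  [D,[D,f]] = 0
\end{equation}
for every function $f$ on $M\times\Delta^k$. For
$\rho\in\Om_c^{1/2}(M)\ho\Om_k$, let
\begin{equation*}
  J(\rho) = \int_L e^{-\eta/\hbar}\,\iota^*\rho \in \Om_k .
\end{equation*}
Since $\eta$ is pulled back from $M$, this form depends only on the
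oriented submanifolds $L(t)$, and not on their parametrization. For
the same reason, $J$ commutes with pullback along maps of simplices.

\begin{lemma}
  \label{family}
  $J(D\rho)=\delta J(\rho)$.
\end{lemma}
\begin{proof}
  It suffices to work near an interior point $t_0$ of $\Delta^k$. Both
  sides are linear in $\rho$, and by properness they vanish near $t_0$
  if the support of $\rho$ misses $L(t_0)$. Using a partition of unity
  on $M$, we may therefore suppose that $\rho=f\,[dx]$ is supported in
  a small Darboux chart in which $L(t_0)=\{\xi=0\}$. For $t$ near
  $t_0$, $L(t)$ is a graph over a ball in the coordinates $x$, and we
  use $(x,t)$ as coordinates on the family.

  By \eqref{darboux} and \eqref{eta}, the form
  $\iota^*(dx^a\,\xi_a)+\eta$ is closed, and so equals $d\Psi$ for an
  odd function $\Psi(x,t)$. In other words,
  \begin{equation}
    \label{Psi}
    \iota^*\xi_a = \frac{\p\Psi}{\p x^a} , \qquad \eta = \delta\Psi .
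  \end{equation}
  Regard $\Psi$ as a function on the chart that is independent of
  $\xi$, and extend $f$ by zero to all values of $\xi$. By
  \eqref{Delta},
  \begin{equation*}
    [D,\Psi] = \delta\Psi
    - \hbar\,\frac{\p\Psi}{\p x^a}\frac{\p}{\p\xi_a} .
  \end{equation*}
  Thus $-[D,\Psi]/\hbar$ generates the one-parameter group
  \begin{equation*}
    (T_sf)(x,\xi) = e^{-s\,\delta\Psi/\hbar}\,
    f\bigl(x,\xi+s\,\p\Psi/\p x\bigr) .
  \end{equation*}
  This group commutes with $D$, since the derivative of $T_{-s}DT_s$
  vanishes by \eqref{DD}. By \eqref{Psi},
  $J(\rho)=\int(T_1f)|_{\xi=0}\,[dx]$, and therefore
  \begin{equation*}
    J(D\rho) = \int (DT_1f)|_{\xi=0}\,[dx] = \delta J(\rho) .
  \end{equation*}
  The last equality holds because $(\Delta T_1f)|_{\xi=0}$ is a sum of
  $x$-derivatives of compactly supported functions.
\end{proof}

Our $\eta$ agrees with that of \cite{GP}*{Section~4}. Indeed,
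\eqref{Psi} shows that in graph coordinates it satisfies the equations
$\p\eta_i/\p x^a=\p\xi_a/\p t^i$ and $\delta\eta=0$ imposed there. The
first of these has only one solution of ghost number $-1$, since a
locally constant function of nonzero ghost number vanishes. This use
of the ghost number is due to Mikhailov
\cite{Mikhailov}*{Section~4.5.2}, and the invariant form \eqref{eta}
of the equations is used in \cite{Severa}.

\section{Flexible Lagrangian submanifolds}

We now recall the definition of $\T$ and prove that it is closed. Let
$\CU=\{U_\alpha\}$ be a locally finite open cover of $M$. For a
sequence of indices $A=(\alpha_0,\dots,\alpha_k)$, put $|A|=k$ and
$U_A=U_{\alpha_0}\cap\dots\cap U_{\alpha_k}$, and let $\p_jA$ be the
sequence obtained by omitting $\alpha_j$. An order-preserving map
$\mu:\{0,\dots,\ell\}\to\{0,\dots,k\}$ determines a sequence
$A\mu=(\alpha_{\mu(0)},\dots,\alpha_{\mu(\ell)})$ and an affine map
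$\mu_*:\Delta^\ell\to\Delta^k$.

An element $\sigma$ of the Thom--Whitney complex
$\Tot\Om^{1/2}(\CU_\bullet)$ is a collection of half-forms
$\sigma_A\in\Om^{1/2}(U_A)\ho\Om_{|A|}$ such that the pullback of
$\sigma_A$ along $\mu_*$ is $\sigma_{A\mu}|_{U_A}$. The differential
is $D$. We say that $\sigma$ is supported in a closed set $C\subset M$
if every $\sigma_A$ is.

A \textbf{flexible Lagrangian submanifold} assigns to each $A$ a
family of Lagrangians $L_A(t)\subset U_A$, $t\in\Delta^{|A|}$, in such
a way that
\begin{equation*}
  L_A(\mu_*t) = L_{A\mu}(t)\cap U_A
\end{equation*}
as oriented submanifolds.\footnote{Read literally, the diagrams in
  \cite{GP}*{Section~5} give only an inclusion. Equality is used in
  the proof there, on passing to the faces of the simplex, and is
  necessary: otherwise $L_A$ could be taken to be empty whenever $A$
  has two distinct entries.} Let $J_A$ be the map $J$ for the family
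$L_A$, and let $I_A=\int_{\Delta^{|A|}}J_A$. By Lemma~\ref{family} and
Stokes's theorem, if $\rho$ has compact support in $U_A$, then
\begin{equation}
  \label{stokes}
  I_A(D\rho) = \sum_{j=0}^{|A|} (-1)^j\, I_{\p_jA}(\rho|_j) .
\end{equation}
Here $\rho|_j$ is the restriction of $\rho$ to the $j$th face of the
simplex, extended by zero to $U_{\p_jA}$. The right-hand side is zero
when $|A|=0$.

Choose a partition of unity by even functions $\varphi_\alpha$ with
compact support in $U_\alpha$, and let
$K_\alpha=[D,\varphi_\alpha]=\hbar[\Delta,\varphi_\alpha]$. (In the
notation of \cite{GP}, $K_\alpha=\hbar\mathbf{H}_\alpha$.) These odd
operators satisfy
\begin{equation}
  \label{K}
  [D,K_\alpha]=0 , \qquad \sum_\alpha \varphi_\alpha=1 , \qquad
  \sum_\alpha K_\alpha=[D,1]=0 .
\end{equation}
For $|A|=k$ and $0\le i\le k$, consider the monomials
\begin{equation*}
  W^i_A = (-1)^i\, K_{\alpha_0}\cdots K_{\alpha_{i-1}}\,
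  \varphi_{\alpha_i}\, K_{\alpha_{i+1}}\cdots K_{\alpha_k} ,
  \qquad
  K_A = K_{\alpha_0}\cdots K_{\alpha_k} ,
\end{equation*}
which have compact support in $U_A$. Let $\Phi_A$ be the average of
$W^0_A,\dots,W^k_A$. The linear form of Getzler and Pohorence is
\begin{equation}
  \label{Z}
  \T(\sigma) = \sum_{k=0}^\infty \T_k(\sigma) , \qquad
  \T_k(\sigma) = (-1)^k \sum_{|A|=k} I_A(\Phi_A\sigma_A) .
\end{equation}
We also set
\begin{equation*}
  \RR_k(\sigma) = \sum_{|A|=k} I_A(K_A\sigma_A) , \qquad \RR_{-1}=0 .
\end{equation*}

The following is the main theorem of \cite{GP}, with an explicit
remainder. As in that paper, the assertion that $\T$ is closed is read
for the moment with the understanding that the sums involved converge
absolutely. Proposition~\ref{convergence} removes this proviso. The
identity \eqref{telescope} needs no proviso when $\sigma$ has compact
support, since its sums are then finite.

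\begin{theorem}
  \label{main}
  For every $k\ge0$,
  \begin{equation}
    \label{telescope}
    \T_k(D\sigma) = \RR_{k-1}(\sigma) - \RR_k(\sigma) .
  \end{equation}
  Consequently, $\T$ is closed:
  $\T\bigl((\delta+\hbar\Delta)\sigma\bigr)=0$.
\end{theorem}
\begin{proof}
  Fix $i$. Since $D$ anticommutes with each $K_\alpha$, we have
  \begin{equation*}
    (-1)^k\, W^i_AD = DW^i_A - K_A .
  \end{equation*}
  Apply this to $\sigma_A$, integrate using \eqref{stokes}, and sum
  over $A$:
  \begin{equation*}
    (-1)^k \sum_{|A|=k} I_A\bigl(W^i_AD\sigma_A\bigr)
    = \sum_{j=0}^k (-1)^j \sum_{|A|=k}
    I_{\p_jA}\bigl(W^i_A\,\sigma_{\p_jA}\bigr) - \RR_k(\sigma) .
  \end{equation*}
  In the $j$th term on the right, the index $\alpha_j$ occurs only in
  $W^i_A$. By \eqref{K}, the sum of $W^i_A$ over this index is zero if
  $j\ne i$, and is $(-1)^iK_{\p_iA}$ if $j=i$. The right-hand side is
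  therefore $\RR_{k-1}(\sigma)-\RR_k(\sigma)$. (For $k=0$ there are no
  faces, and $\RR_{-1}=0$.) Averaging over $i$ gives
  \eqref{telescope}, and the sum over $k$ telescopes.
\end{proof}

The proof shows that $\Phi_A$ may be replaced by any one of its
monomials, for instance
$\varphi_{\alpha_0}K_{\alpha_1}\cdots K_{\alpha_k}$.

It also applies when $\sigma$, the Lagrangians and the partition of
unity depend on a further simplex $\Delta^n$, with differential
$\dd$. Put $D=\dd+\delta+\hbar\Delta$, and again
$K_\alpha=[D,\varphi_\alpha]$. Lemma~\ref{family} holds over
$\Delta^k\times\Delta^n$ with the same proof, and \eqref{stokes}
acquires the extra term $(-1)^k\,\dd I_A(\rho)$. Hence
\begin{equation*}
  \T_k(D\sigma) = \dd\T_k(\sigma) + \RR_{k-1}(\sigma) - \RR_k(\sigma) .
\end{equation*}
Up to the sign convention for $\dd$ on the target, the sum of these
identities is the one from which \cite{GP}*{Corollary~5.3} deduces
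invariance under isotopy and under change of the partition of unity.

\section{Convergence}

The sum over $k$ in \eqref{Z} is often finite. For example, if
$M=T^*[-1]N$ for a manifold $N$, and the $\varphi_\alpha$ are
functions on $N$, then a product of more than $\dim N$ of the
operators $K_\alpha$ vanishes. In this section, we show that $\T$ is
closed whenever it is defined. Taking $C=M$ below gives the statement
for the whole Thom--Whitney complex, and letting $C$ range over
compact sets gives the statement for compact supports.

\begin{proposition}
  \label{convergence}
  Let $C\subset M$ be closed, and suppose that the sums in \eqref{Z}
  converge for every $\sigma$ supported in $C$. Then $\T(D\sigma)=0$
  for every such $\sigma$.
\end{proposition}
\begin{proof}
  All elements of the complex are taken to be supported in $C$. Write
  $\T_A$ and $\RR_A$ for the terms of $\T_k$ and $\RR_k$ indexed by
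  $A$. If two adjacent entries of $A$ agree, the integrands are pulled
  back from $\Delta^{k-1}$, so $\T_A=\RR_A=0$. For any other $A$,
  define a function on the simplex indexed by
  $B=(\beta_0,\dots,\beta_\ell)$ by
  \begin{equation*}
    g_A = \sum t_{j_0}\cdots t_{j_k} ,
  \end{equation*}
  where the $t_j$ are barycentric coordinates, and the sum is over
  $j_0<\dots<j_k$ with $(\beta_{j_0},\dots,\beta_{j_k})=A$. These
  functions are compatible with the maps $\mu_*$, because adjacent
  entries of $A$ differ. Thus $\sigma^{A,c}=(1-e^{-cg_A})\sigma$ lies
  in the complex, and its component at $B$ vanishes unless $A$ is a
  subsequence of $B$. By dominated convergence, $\T_A(\sigma^{A,c})$
  and $\RR_A(\sigma^{A,c})$ tend to $\T_A(\sigma)$ and $\RR_A(\sigma)$
  as $c\to\infty$.

  Let $\CA$ be the set of $A$ for which $\T_A$ is not identically
  zero. For each $A\in\CA$, we obtain an element $\tau^A$ with
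  $\T_A(\tau^A)=1$, whose component at $B$ vanishes unless $A$ is a
  subsequence of $B$. Any sum $\sum c_A\tau^A$ is finite on each
  simplex. By induction on $|A|$, we may choose the $c_A$ so that
  $\T_A$ equals $1$ on this sum for all $A\in\CA$. Convergence
  therefore forces $\CA$ to be finite.

  It follows that multiplying $\sigma$ by a suitable cutoff function
  on $M$ does not change $\T(D\sigma)$, so we may assume that $\sigma$
  has compact support. Choose $n$ greater than $|A|$ for all
  $A\in\CA$. By \eqref{telescope},
  \begin{equation*}
    \T(D\sigma) = -\sum_{|A|=n}\RR_A(\sigma) .
  \end{equation*}
  Apply this equation to $\sigma^{A,c}$, where $|A|=n$. The left-hand
  side vanishes, and the right-hand side reduces to
  $-\RR_A(\sigma^{A,c})$. Letting $c\to\infty$, we find that each
  $\RR_A(\sigma)$ with $|A|=n$ is zero.
\end{proof}

\end{document}
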